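# Schur positivity and real-rootedness for Jack polynomials beyond one row

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\lambda,\mu\vdash n$, let $J^{(\alpha)}_\mu$ be the integral Jack polynomial, and put $\tilde J^{(k)}_\mu=k^nJ^{(1/k)}_\mu$. Write

$$p_{\lambda\mu}(k)=\langle \tilde J_\mu^{(k)},s_\lambda\rangle=\sum_{j=0}^{n-1}a_j\binom{k+j}{n}=\sum_{j=1}^{n}b_{n-j}\,j!\binom kj .$$

Alexandersson, Haglund and Wang [AHW] conjectured that all $a_j$ and $b_j$ are nonnegative integers, and that $\sum a_jz^j$ and $\sum b_{n-j}z^j$ have only real zeros. We call these statements the *AHW conjectures*.

They imply that $p_{\lambda\mu}(k)\ge0$ and $(-1)^np_{\lambda\mu}(-k)\ge0$ for positive integers $k$. The first inequality is the case $q=1$ of Haglund's conjecture that $J_\mu(X;q,q^k)/(1-q)^n$ is Schur positive. The second is the case $q=1$ of a conjecture of Wilson, which Haglund, Kim, Oh and Yoo [HKOY] strengthened to $e$-positivity.

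**Previous results.**

* The main theorems of [AHW] prove the AHW conjectures for $\mu=(n)$. That paper also treats $\mu=(1^n)$ and the diagonal coefficients of hooks.
* Yoo [Y1, Y2] proved Haglund's conjecture for one-row shapes, two-column shapes and certain hook cases. Yoo also computed further particular coefficients, for hook $\lambda$ and in some two-row and rectangular cases.
* Bhattacharya [B] proved Haglund's conjecture when $K_{\mu\lambda}=1$ or $K_{\lambda'\mu'}=1$. The general statement is still listed as a conjecture in [HKOY, BDHT].
* At negative integers, [HKOY] prove $e$-positivity, with $q$, for hooks and two-column shapes.

**New results.** Put $r=\mu_1$, and consider the condition

$$r\le 3\qquad\text{or}\qquad \lambda'_2-\lambda'_{r-1}\le 3. \tag{$*$}$$

It holds for every $\lambda$ if $\mu$ has at most three columns. It holds for every $\mu$ if $\lambda_4\le1$.

**Theorem A (positive parameters).** We have $p_{\lambda\mu}(k)\ge0$ in each of the following cases.

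1. After deleting either the first or the last column of $\mu$, the remaining column heights differ by at most one; $\lambda$ is arbitrary; and $k>0$ is an integer or a real number $\ge r-1$. This covers all rectangles, all two-row shapes, and all shapes $(r^s,b,1^m)$ and $(r^s,(r-1)^m,b)$.
2. Condition $(*)$ holds and $k$ is a positive integer.
3. $\lambda$ and $\mu$ are arbitrary, $n\ge3$, and $k\ge10r^2\log n$ is real.

For rectangles, the set of $k>0$ in part 1 is exactly the set on which $\tilde J^{(k)}_\mu$ is Schur positive.

**Theorem B (negative parameters, all shapes).** For every $\mu$ and every positive integer $\kappa$, the function $(-1)^n\tilde J_\mu^{(-\kappa)}$ is $e$-positive. Define $\tilde\mu$ by letting $(\tilde\mu_i+\kappa i)_{i\ge1}$ be the increasing rearrangement of $(\mu_i+\kappa i)_{i\ge1}$. Then $s_\lambda$ occurs if and only if $\lambda\le\tilde\mu$ in dominance order.

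This proves the conjectures of Wilson and of [HKOY] at $q=1$.

**Theorem C (the AHW conjectures).** There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$ and $r\le n^{1/8}$. If $\mu=(r^s,b)$ with $0\le b<r$, or if $(*)$ holds, then the AHW conjectures hold in full for $(\lambda,\mu)$, including both real-rootedness statements. For every other pair $\lambda\le\mu$ in this range, $\sum a_jz^j$ has fewer than $10r^2\log n$ nonreal zeros.

In particular, the AHW conjectures hold for all but finitely many shapes with at most three columns, and for all but finitely many rectangles of any given width.

**Theorem D (hooks).** If $\mu$ is a hook of any size, then all $a_j$ and $b_j$ are nonnegative integers, for every $\lambda$.

To my knowledge these theorems are new apart from the special cases listed above and the classical values $k=1,2$. I do not prove the AHW conjectures for all shapes, I do not compute $n_0$, and I make no claim about the $q$-analogues.

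The main idea is in §4. The Killip–Nenciu matrix model expresses a Schur coefficient as a trace of Knapp–Stein intertwining operators for $GL_r(\mathbb C)$. Positivity at integers $k$ then follows from the unitarity of Stein's complementary series.

## 2. Preliminaries

The facts on Jack polynomials in this section are from [M, Ch. VI]. Let $P^\theta_\eta$ be the monic Jack polynomial with Macdonald's parameter $1/\theta$. We always take $\theta=1/k$, and $P_\eta$ means $P^\theta_\eta$. Let $a=a(s)$ and $l=l(s)$ be the arm and leg of a cell $s$. Then

$$\tilde J^{(k)}_\mu=H_\mu(k)P^k_\mu,\qquad H_\mu(k)=\prod_{s\in\mu}\big(a+k(l+1)\big).$$

By the Knop–Sahi formula [KS], $p_{\lambda\mu}\in k\mathbb Z[k]$ and $\deg p_{\lambda\mu}\le n$. Hence all $a_j$ and $b_j$ are integers. The specialization formula [M, VI (10.25)] gives

$$p_{1^n,\mu}(k)=\prod_{(i,j)\in\mu}(ki-j+1). \tag{1}$$

Define $c_{\nu\eta}(\theta)$ by $s_\nu=\sum_\eta c_{\nu\eta}P_\eta$. The dual Cauchy identity $\sum_\mu P_\mu^k(x)P_{\mu'}^{1/k}(y)=\prod(1+x_iy_j)$ gives

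$$p_{\lambda\mu}(k)=H_\mu(k)\,c_{\lambda'\mu'}(1/k). \tag{2}$$

This duality is also used in [B]. Both sides vanish unless $\lambda\le\mu$. In that case $\lambda'$ and $\mu'$ have at most $r$ parts, so we may compute in $r$ variables.

For $\theta>0$, let $\langle f,g\rangle_r=\mathbb E[f\bar g]$, where $x$ lies on the unit torus with density proportional to $\prod_{i<j}|x_i-x_j|^{2\theta}$. This is the circular ensemble with $\beta=2\theta$. Extend $s_\nu$ and $P_\eta$ to dominant weights in $\mathbb Z^r$ using powers of $x_1\cdots x_r$. The $P_\eta$ are orthogonal, so

$$c_{\nu\eta}=\langle s_\nu,P_\eta\rangle_r/\langle P_\eta,P_\eta\rangle_r. \tag{3}$$

Thus $c_{\nu\eta}$ is unchanged when both weights are *shifted* by a multiple of $(1^r)$. It is also unchanged when both are *dualized* by $\nu\mapsto(-\nu_r,\dots,-\nu_1)$.

For a partition $\eta$, put

$$[u]_\eta=\prod_{(i,j)\in\eta}\big(u+j-1-\theta(i-1)\big),\qquad B_\eta(s)=\frac{a+\theta l+\theta}{a+\theta l+1},\qquad Q_\eta=P_\eta\prod_{s\in\eta}B_\eta(s).$$

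If $\ell(\eta)\le r$, then

$$\langle P_\eta,Q_\eta\rangle_r=\frac{[r\theta]_\eta}{[(r-1)\theta+1]_\eta}. \tag{4}$$

All $O$-constants below are absolute.

## 3. Negative and large parameters

Write $P^k_\mu=\sum_{\sigma\le\mu}\varepsilon_\sigma(\theta)e_{\sigma'}$, so that $\varepsilon_\mu=1$.

**Lemma 1.** Suppose $\mu_i-\mu_{i+1}\le\kappa$ for all $i$. For $\sigma<\mu$, the function $\varepsilon_\sigma(-t)$ is a power series in $t$ with nonnegative coefficients and no constant term. The series converges at $t=1/\kappa$.

*Proof.* Let $\mathsf n(\nu)=\sum(i-1)\nu_i$ and $E_\nu=\mathsf n(\nu')-\theta\,\mathsf n(\nu)$. The Laplace–Beltrami operator [M, VI.4, Ex. 3] has eigenvalue $E_\eta$ on $P_\eta$. It sends $m_\nu$ to $E_\nu m_\nu+\theta\sum_{\zeta<\nu}d_{\nu\zeta}m_\zeta$, with constants $d_{\nu\zeta}\ge0$.

By the dual Cauchy identity, $\varepsilon_\sigma$ is the coefficient of $P_{\mu'}$ in $m_{\sigma'}$. Applying the operator and extracting this coefficient gives

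$$(U+\theta V)\,\varepsilon_\sigma=-\theta\sum_{\sigma<\tau\le\mu}d_{\sigma'\tau'}\,\varepsilon_\tau ,$$

where $U=\mathsf n(\sigma)-\mathsf n(\mu)>0$ and $V=\mathsf n(\mu')-\mathsf n(\sigma')>0$. Summation by parts gives

$$\kappa U-V=\tfrac12\sum_i(\sigma_i-\mu_i)^2+\sum_j(\kappa-\mu_j+\mu_{j+1})\sum_{i\le j}(\mu_i-\sigma_i)>0.$$

So $t/(U-tV)$ has nonnegative coefficients and converges at $1/\kappa$. Induct downward on $\sigma$. ∎

**Proof of Theorem B.** The sequence $\mu_i+\kappa i$ eventually equals $\kappa i$, and it never increases by more than $\kappa$ in one step. Its increasing rearrangement therefore has all gaps in $[0,\kappa]$. Hence $\tilde\mu$ is a partition of $n$ with $\tilde\mu_i-\tilde\mu_{i+1}\le\kappa$.

Garsia and Tesler [GT] proved that, for fixed $n$, each Schur coefficient of $\tilde H_\mu(X;q,t)$ is a fixed symmetric polynomial over $\mathbb Z[q^{\pm1},t^{\pm1}]$, evaluated at the alphabet $\sum_{(i,j)\in\mu}q^{j-1}t^{i-1}$. At $t=q^\kappa$ this alphabet is

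$$\sum_i \frac{q^{\kappa(i-1)}-q^{\mu_i+\kappa(i-1)}}{1-q},$$

which is the same for $\mu$ and $\tilde\mu$. (Coincidences of this kind also appear in [LOR].)

Since $J_\mu(X;q,t)=t^{\mathsf n(\mu)}\tilde H_\mu[X(1-t);q,1/t]$, the functions $J_\mu$ and $J_{\tilde\mu}$ agree at $t=q^{-\kappa}$ up to a power of $q$. The limit $J_\mu(X;q,q^k)/(1-q)^n\to\tilde J^{(k)}_\mu$ as $q\to1$ holds for every real $k$, because each term in the formula of [HHL] for $J_\mu$ has $n$ factors of the form $1-q^ut^v$. Therefore

$$\tilde J_\mu^{(-\kappa)}=\tilde J_{\tilde\mu}^{(-\kappa)}. \tag{5}$$

Every cell of $\tilde\mu$ satisfies $a+1\le\kappa(l+1)$, so $(-1)^nH_{\tilde\mu}(-\kappa)>0$. Lemma 1, applied to $\tilde\mu$, now gives $e$-positivity. The statement about $s_\lambda$ follows because $\langle e_{\sigma'},s_\lambda\rangle=K_{\lambda'\sigma'}$ is positive exactly when $\lambda\le\sigma$. ∎

We have

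$$\tilde\mu_1+\dots+\tilde\mu_j=\min_{|I|=j}\sum_{i\in I}(\mu_i+\kappa i)-\kappa\binom{j+1}2.$$

This is nondecreasing in $\kappa$, and $\tilde\mu=\mu$ once $\kappa\ge r$. Consequently $\tilde\mu_1\le r$, and

$$p_{\lambda\mu}(-\kappa)\ne0\ \Longrightarrow\ p_{\lambda\mu}(-\kappa-1)\neq0. \tag{6}$$

Now let $n\ge3$ and $\lambda\le\mu$. Put $L=r^2\log n$, $K=K_{\lambda'\mu'}$ and $N_\mu=\prod_j\mu'_j!$. Define $F(\theta)=\sum_{i<n}F_i\theta^i$ by

$$p_{\lambda\mu}(k)=K N_\mu\, k^nF(1/k).$$

**Lemma 2.**

1. $F_0=1$, and $\sum|F_i|t^i\le e^{4Lt}$ for $0\le t\le1/(2r)$. In particular, $|F(1/k)-1|<1/2$ when $|k|\ge10L$.
2. $|F(1/k)|\le e^{O(L)}$ for all nonzero integers $k$.
3. For integers $\kappa\ge1$, the value $F(-1/\kappa)$ is either $0$ or at least $e^{-3rL}$.

Part 1 proves Theorem A(3).

*Proof.* For any shape of size $n$ and width at most $r$, both $\sum_s a/(l+1)$ and $\sum_{(i,j)}(j-1)/i$ are at most $\binom r2(1+\log n)\le L$. Counting Gelfand–Tsetlin patterns gives $1\le K\le s_{\lambda'}(1^r)\le(n+1)^{\binom r2}\le e^L$. We also use the standard monotonicity $K_{\lambda'\sigma'}\le K$ for $\sigma\le\mu$.

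We have $c_{\lambda'\mu'}=\sum_\sigma\varepsilon_\sigma K_{\lambda'\sigma'}$. Lemma 1 with $\kappa=r$ shows that $c_{\lambda'\mu'}/K$ has constant term $1$. It also shows that the Taylor coefficients of $c_{\lambda'\mu'}/K$ are bounded in absolute value by those of $\sum_\sigma\varepsilon_\sigma(-t)=c_{(n),\mu'}(-t)$. By (1) and (2),

$$\sum|F_i|t^i\le\prod_{(i,j)\in\mu}\Big(1+t\frac{j-1}i\Big)\prod_{s\in\mu}\frac{1+ta/(l+1)}{1-ta/(l+1)}\le e^{4Lt}.$$

This proves part 1.

Suppose $1\le k<10L$, and put $\eta=\mu'$. Then $B_\eta(s)\le1$. With $y=\theta(r-i)$, row $i$ contributes to (4) the factor

$$\prod_{j\le\eta_i}\frac{y+\theta+j-1}{y+j}\ge\frac{y+\theta}{y+\eta_i}\ge\frac\theta n .$$

So $\|P_\eta\|^2\ge(nk)^{-r}$, and Cauchy–Schwarz in (3) gives $|c_{\lambda'\mu'}|\le e^L(nk)^{r/2}$. Since $H_\mu(k)\le e^LN_\mu k^n$, part 2 follows for $k>0$.

For $k=-\kappa$, equation (5) and Lemma 1 give, whenever $\lambda\le\tilde\mu$,

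$$|H_{\tilde\mu}(-\kappa)|\le(-1)^np_{\lambda\mu}(-\kappa)\le K\,|p_{1^n,\mu}(-\kappa)|.$$

By (1) and (5), $|p_{1^n,\mu}(-\kappa)|/\kappa^n$ lies in $[N,e^LN]$ both for $N=N_\mu$ and for $N=N_{\tilde\mu}$. This completes part 2 and shows that $N_{\tilde\mu}\ge e^{-L}N_\mu$.

Finally, $|H_{\tilde\mu}(-\kappa)|=\kappa^nN_{\tilde\mu}\prod_s(1-y_s)$, where $y_s=a/(\kappa(l+1))\le1-1/r$. Since $1-y_s\ge e^{-ry_s}$, the product is at least $e^{-rL}$. This proves part 3. ∎

## 4. Positivity from unitary representations

In this section $r\ge2$, and $k$ is a positive integer or a real number $\ge r-1$.

### 4.1 Intertwining operators

Let $\pi$ be a finite-dimensional unitary representation of $U(r)$. Let $\mathcal H$ be the subspace fixed by the diagonal torus $T$. For $u>0$, let $\Xi_i(u)$ be the random matrix that equals the identity except in rows and columns $i,i+1$, where it has the block

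$$\begin{pmatrix}z&\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&-\bar z\end{pmatrix}.$$

Here $z$ has density proportional to $(1-|z|^2)^{u-1}$ on the unit disc. For $d\in T$, rotation invariance of $z$ gives

$$d\,\Xi_i(u)\overset{\rm law}{=}\Xi_i(u)\,s_i(d), \tag{7}$$

where $s_i$ exchanges entries $i$ and $i+1$. Hence $R_i(u)=\mathbb E\,\pi(\Xi_i(u))$ preserves $\mathcal H$, and we regard it as an operator on $\mathcal H$.

Decompose $\pi$ under the $i$th copy of $SU(2)$. On the spin-$m$ part of $\mathcal H$, the operator $R_i(u)$ is the mean of the $m$th Legendre polynomial at $2|z|^2-1$. This scalar is

$$\prod_{j=1}^m\frac{j-u}{j+u}. \tag{8}$$

So $R_i(u)$ extends rationally in $u$, and $R_i(u)R_i(-u)=1$. Moreover, $R_i(1)$ is the orthogonal projection onto the vectors fixed by that $SU(2)$.

Let $I(\xi)$ be the spherical principal series of $GL_m(\mathbb C)$, obtained by normalized induction from the character $\prod|b_{ii}|^{2\xi_i}$. Realize it on $L^2(U(m)/T)$. With $u=\xi_i-\xi_{i+1}$, the standard intertwining operator for $s_i$ is an integral over $y\in\mathbb C$ with weight $(1+|y|^2)^{-u-1}$. Normalize it to fix constants and substitute $z=y/\sqrt{1+|y|^2}$. It becomes $f\mapsto\mathbb Ef(\,\cdot\,\Xi_i(u))$, so it acts on matrix coefficients through $R_i(u)$.

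We use three classical facts.

* **Cocycle relation** [Kn, Chs. VII, XIV]. Carry out a permutation $w$ of $\xi$ by adjacent exchanges, applying $R_i(u-v)$ whenever entries $u,v$ in positions $i,i+1$ are exchanged. As a rational function of $\xi$, the product $A(w,\xi)$ depends only on $w$.
* **Unitarity criterion** [Kn, Thm. 16.6]. Let $\xi$ be real and strictly decreasing, with $\xi_i=-\xi_{m+1-i}$. If the spherical constituent of $I(\xi)$ is unitarizable, then $A(w_0,\xi)$ is positive semidefinite.
* **Stein's complementary series** [St]. For $|t|<1/2$, the representation of $GL_{2d}(\mathbb C)$ induced from the character $|\det|^{2t}\otimes|\det|^{-2t}$ of $GL_d\times GL_d$ is unitarizable.

For $m\le r$, put $\xi^{(m)}=\theta\big(\tfrac{m-1}2,\tfrac{m-3}2,\dots,-\tfrac{m-1}2\big)$, and define operators on $\mathcal H$ by

$$A_m=A(w_0,\xi^{(m)}),\qquad C_m=R_{m-1}((m-1)\theta)\cdots R_2(2\theta)R_1(\theta).$$

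The operator $C_m$ corresponds to moving the first entry of $\xi^{(m)}$ to the last position. Thus

$$A_1=1,\qquad A_m=A_{m-1}C_m. \tag{9}$$

**Lemma 3.** $0\le A_m\le1$ for all $m\le r$.

*Proof.* If $k$ is an integer, group the entries of $\xi^{(m)}$ by index modulo $k$. Each group is a string with step $1$. Its first and last entries lie within $(k-1)/k$ of the corresponding ends of $\xi^{(m)}$. So its centre $t$ satisfies $|t|\le(k-1)/(2k)<1/2$. If $k>r-1$ is real, use strings of length one; again $|t|<1/2$.

A string of length $d$ and centre $t$ is the parameter of the character $|\det|^{2t}$ of $GL_d$. Negation pairs each string with $t\ne0$ with a string of the same length and centre $-t$. So the representation induced from all these characters is unitarily induced from Stein representations and trivial characters. It is therefore unitarizable. Its spherical constituent is that of $I(\xi^{(m)})$, so $A_m\ge0$.

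Finally, $A_m$ is a product of averages of unitary operators, so $\|A_m\|\le1$. ∎

The operator $A_{r-1}$ may be singular. Let $A^+$ be its inverse on its image, extended by zero on its kernel.

**Lemma 4.** If $Z$ commutes with all $R_i(u)$ for $i\le r-2$, then

$$\operatorname{tr}(ZC_r)=\operatorname{tr}(ZA^+A_r).$$

If also $Z\ge0$, this trace is nonnegative. For $Z=1$ it is at least $\operatorname{tr}A_r$.

*Proof.* Let $\mathsf N_m$ be the orthogonal projection onto $\ker A_m$. By (9) and self-adjointness, $A_m=A_{m-1}C_m=C_m^*A_{m-1}$. Hence

$$\ker A_{m-1}\subset\ker A_m,\qquad C_m\ker A_m\subset\ker A_{m-1}.$$

We claim that if $2\le m\le r$ and $Z$ commutes with all $R_i(u)$ for $i\le m-2$, then

$$\operatorname{tr}(ZC_m\mathsf N_m)=\operatorname{tr}(ZC_m\mathsf N_{m-1})=0.$$

Such a $Z$ commutes with $A_{m-1}$. So $ZC_m$ maps $\ker A_m$ into $\ker A_{m-1}$, which gives the first equality. The second is clear for $m=2$. For $m>2$, write $ZC_m=Z'C_{m-1}$ with $Z'=ZR_{m-1}((m-1)\theta)$. This $Z'$ commutes with $R_i(u)$ for $i\le m-3$, so the claim for $m-1$ gives the second equality.

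Now take $m=r$. Since $Z$ commutes with $\mathsf N_{r-1}$, the claim gives

$$\operatorname{tr}(ZC_r)=\operatorname{tr}\big(Z(1-\mathsf N_{r-1})C_r\big)=\operatorname{tr}(ZA^+A_r).$$

If $Z\ge0$, then $ZA^+$ and $A_r$ are both positive semidefinite, so the trace is nonnegative. The last assertion follows from $A^+\ge1-\mathsf N_{r-1}$ and $A_r\mathsf N_{r-1}=0$. ∎

### 4.2 Proof of Theorem A(1)

Take independent factors, with $d_0$ Haar distributed on $T$, and put

$$g=\Xi_{r-1}((r-1)\theta)\cdots\Xi_1(\theta)\,d_0 .$$

Write the spectral measure of $g$ at the last basis vector as $\sum_iw_i\delta_{x_i}$. Then $x$ follows the circular ensemble of §2, and $w$ is an independent Dirichlet$(\theta,\dots,\theta)$ vector.

With $d_0$ replaced by $\operatorname{diag}(\det d_0,1,\dots,1)$, this is the theorem of Killip and Nenciu [KN, Prop. 4.2]. We have used the product form of a unitary Hessenberg matrix [Si, §10] and reversed the coordinates. The two versions are equivalent for the following reason. By (7), conjugation by $d\in T$ replaces $d_0$, in law, by $c(d)d^{-1}d_0$, where $c$ is an $r$-cycle. Every element of $T$ of determinant one has the form $c(d)d^{-1}$, and conjugation by $T$ preserves the spectral measure.

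Since $\mathbb E\pi(d_0)$ is the projection onto $\mathcal H$, every $Z$ commuting with $T$ satisfies

$$\mathbb E\operatorname{tr}\big(Z\pi(g)\big)=\operatorname{tr}_{\mathcal H}(ZC_r). \tag{10}$$

Let $Y$ be the upper left $(r-1)\times(r-1)$ block of $g$. By Cramer's rule, its characteristic polynomial is $\sum_iw_i\prod_{j\ne i}(y-x_j)$. For $\ell(\eta)\le r-1$ we have

$$\mathbb E\,[P_\eta(Y)\mid x]=\text{(positive constant)}\cdot P_\eta(x). \tag{11}$$

Indeed, for real $x$ the roots $y_j$ of this polynomial have the Dixon–Anderson density, proportional to $\prod_{i<j}|y_i-y_j|\prod_{i,j}|x_i-y_j|^{\theta-1}$ on the interlacing region. In that case (11) is the integral formula of Okounkov and Olshanski [OO, §6]. Both sides are polynomials in $x$, so it holds on the torus too.

Let $\nu=\lambda'$ and $\eta=\mu'$. After dualizing if necessary and shifting, we may assume $\eta_r=0$ and $\eta_1-\eta_{r-1}\le1$. In $r-1$ variables this $\eta$ is minimal in dominance order. Therefore

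$$P_\eta(Y)=s_\eta(Y)=\operatorname{tr}\big(\Pi_0V_\eta(g)\big).$$

Here $V_\eta$ is the irreducible polynomial representation of highest weight $\eta$, and $\Pi_0=V_\eta(\operatorname{diag}(1,\dots,1,0))$. This is an orthogonal projection commuting with $U(r-1)\times U(1)$.

Take $\pi=V_\nu\otimes\overline{V_\eta}$ and $Z=1\otimes\overline{\Pi_0}$. By (10) and (11), $\langle s_\nu,P_\eta\rangle_r$ is a positive multiple of $\operatorname{tr}(ZC_r)$. This is nonnegative by Lemma 4, and (2) and (3) finish the proof.

For sharpness, let $0<k<r-1$ be a noninteger. The one-row coefficient $p_{\tau,(r)}(k)$ is a positive multiple of $\prod_{(i,j)\in\tau}(k+j-i)$. It is negative when $\tau$ is the hook with $\lfloor k\rfloor+2$ rows. Shifting $c_{\tau',1^r}$ gives a negative coefficient for every rectangle $(r^s)$. ∎

### 4.3 A quantitative version

**Lemma 5.** Let $\nu,\eta\in\mathbb Z^r$ be dominant, with $\eta_1-\eta_r\le1$ and $\nu_1-\nu_r\le n$, where $n\ge\max(r,3)$. For positive integers $k$, the number $c_{\nu\eta}(1/k)$ is either $0$ or at least $n^{-O(r^3)}$. If it is positive at $k$, it is positive at $k+1$.

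*Proof.* Here $P_\eta=s_\eta$ is a shift of an elementary symmetric polynomial, so $\|P_\eta\|\le2^r$. Apply (10) and Lemma 4 with $\pi=V_\nu\otimes\overline{V_\eta}$ and $Z=1$. We get $c_{\nu\eta}=0$ if $A_r=0$, and $c_{\nu\eta}\ge4^{-r}\|A_r\|$ in any case.

Reverse $\xi^{(r)}$ in three stages: collect the strings of Lemma 3 into decreasing blocks, reverse each block, and merge the blocks. This gives $A_r=X\Pi X'$.

We first identify $\Pi$. For each $s_i$ inside a block, $\Pi$ has a reduced expression beginning with $R_i(1)$ and one ending with $R_i(1)$. It also fixes every vector fixed by all these $R_i(1)$. So $\Pi$ is the orthogonal projection onto the vectors fixed by $M_k=U(r_1)\times\dots\times U(r_k)$. Here the string lengths $r_i\ge0$ sum to $r$ and differ by at most one.

Each of $X$ and $X'$ is a product of at most $\binom r2$ factors $R_i(u)$, with $u\in\frac1k\mathbb Z\setminus\mathbb Z$ and $|u|<r/k$. All spins are at most $n$. So (8) gives

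$$\|R_i(u)^{-1}\|\le\prod_{j\le n}\Big(1+\frac{2|u|}{\big|j-|u|\big|}\Big)\le n^{O(r)}.$$

In the last step, the two values of $j$ nearest to $|u|$ contribute at most $1+2r$ each, and the others are bounded by a harmonic sum. Thus $A_r\ne0$ if and only if $\pi$ has an $M_k$-fixed vector, and in that case $\|A_r\|\ge n^{-O(r^3)}$.

For large $N$, the dimension of the $M_k$-fixed subspace of $V_\tau$ is the multiplicity of $s_{\tau+(N^r)}$ in $\prod_is_{(N^{r_i})}$. Lam, Postnikov and Pylyavskyy [LPP] proved that $s_{\lceil(\alpha+\beta)/2\rceil}s_{\lfloor(\alpha+\beta)/2\rfloor}-s_\alpha s_\beta$ is Schur positive for all partitions $\alpha,\beta$. Apply this to the conjugate rectangles: replacing two of the $r_i$ by their rounded averages cannot decrease the multiplicity. Repeated averaging turns $(r_1,\dots,r_k,0)$ into the block sizes of $M_{k+1}$. ∎

## 5. A positive recursion

For a scalar $u$, let $f[u]$ denote the value of $f$ when every power sum is set equal to $u$.

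**Lemma 6.** Let $\sigma$ and $\eta$ be partitions with at most $r-1$ parts. Let $m=|\sigma|-|\eta|\ge0$ and $\nu=(\sigma_1,\dots,\sigma_{r-1},-m)$. For $\theta>0$,

$$c_{\nu\eta}=\sum_{\ell(\zeta)\le r-1}c_{\sigma\zeta}\,P_{\zeta/\eta}[k-1]\,\prod_{i=1}^{r-1}\frac{\eta_i+\theta(r-i)}{\zeta_i+\theta(r-i)}. \tag{12}$$

*Proof.* By continuity we may take $\theta$ irrational. Weyl's formula gives

$$s_{(\sigma,-m)}=\sum_j \frac{x_j^{-m}\,s_\sigma[X-x_j]}{\prod_{i\ne j}(1-x_j/x_i)}.$$

The polynomial $s_\sigma[X-z]$ has degree less than $r$ in $z$. By partial fractions,

$$\sum_{m\ge0}s_{(\sigma,-m)}z^m=s_\sigma[X-z]\prod_i(1-z/x_i)^{-1}.$$

Take $z$ real and small, and pair both sides with $Q_\eta$. The right side gives $\langle s_\sigma[X-z],\prod_i(1-zx_i)^{-1}Q_\eta\rangle_r$. The branching rule and the Cauchy identity give

$$P_\zeta[X-z]=\sum_\xi z^{|\zeta/\xi|}P_{\zeta/\xi}[-1]\,P_\xi,\qquad \prod_i(1-zx_i)^{-1}Q_\eta=\sum_\xi z^{|\xi/\eta|}P_{\xi/\eta}[k]\,Q_\xi .$$

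Put $\alpha=r\theta$, $\beta=(r-1)\theta$ and $\gamma=\beta+1$. By (4),

$$c_{\nu\eta}\frac{[\alpha]_\eta}{[\gamma]_\eta}=\sum_\zeta c_{\sigma\zeta}\sum_\xi\frac{[\alpha]_\xi}{[\gamma]_\xi}P_{\zeta/\xi}[-1]\,P_{\xi/\eta}[k].$$

The sums may run over all partitions, because $[\alpha]_\xi=0$ when $\ell(\xi)>r$.

The Jack limit of Rains's skew Pfaff–Saalschütz sum [R, Cor. 4.9] states that

$$\sum_\xi\frac{[\alpha]_\xi}{[\gamma]_\xi}P_{\zeta/\xi}\Big[\frac{\beta-\alpha}\theta\Big]P_{\xi/\eta}\Big[\frac{\gamma-\beta}\theta\Big]=\frac{[\alpha]_\eta[\beta]_\zeta}{[\beta]_\eta[\gamma]_\zeta}P_{\zeta/\eta}\Big[\frac{\gamma-\alpha}\theta\Big].$$

This evaluates the inner sum. The ratio $[\beta]_\zeta/[\gamma]_\zeta$ vanishes if $\ell(\zeta)\ge r$. Otherwise it telescopes to $\prod_{i<r}\theta(r-i)/(\zeta_i+\theta(r-i))$, and likewise for $\eta$. This gives (12). ∎

For example, both (10) and (12) give $c_{(2,0,-2),0}=3(1-\theta)/\big((1+\theta)^2(1+2\theta)\big)$.

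**Proposition 7.** There is an absolute constant $D$ with the following property. Let $\nu,\eta\in\mathbb Z^r$ be dominant, with $\nu_1-\nu_r\le n$ and $n\ge\max(r,3)$. Suppose that $\eta_1-\eta_r\le1$, or $r\le3$, or $\nu_2-\nu_{r-1}\le3$. Then for positive integers $k$, the number $c_{\nu\eta}(1/k)$ is either $0$ or at least $(nk)^{-Dr^3}$. If it is positive at $k$, it is positive at $k+1$.

By (2), this proves Theorem A(2).

*Proof.* Induct on $r$; the case $r=1$ is trivial. We may assume $\eta\le\nu$. By Lemma 5, we may also assume $\eta_1-\eta_r\ge2$. Then $\nu_2-\nu_{r-1}\le3$, this being automatic for $r=2,3$.

It follows that $\nu_{r-1}\ge\eta_r$ or $\nu_2\le\eta_1$. By duality, assume the former, and shift so that $\eta_r=0$. Now (12) applies, and the induction hypothesis covers each $c_{\sigma\zeta}$. Only $\zeta$ with $\zeta_1\le n$ contribute.

Since $k$ is an integer, $P_{\zeta/\eta}[k-1]$ is a sum of positive weights over semistandard tableaux of shape $\zeta/\eta$ with entries at most $k-1$. So it is nonnegative, and once positive it stays positive as $k$ grows.

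If it is positive, some tableau uses fewer than $r$ distinct entries. The weight of each horizontal strip $\tau/\xi$ in this tableau is a product of ratios $B_\xi(s)/B_\tau(s)$ over certain cells of $\xi$ [M, VI (6.24)]. Since $\frac{a+\theta}{a+1}\le B(s)\le1$, this weight is at least $\prod_{s\in\xi}B_\xi(s)\ge(\theta/n)^r$. The last product in (12) is at least $(\theta/2n)^r$.

Thus every nonzero term of (12) is at least $(nk)^{-D(r-1)^3-O(r^2)}$. For $D$ large enough this completes the induction. ∎

## 6. Real-rootedness: proof of Theorem C

Let $\lambda\le\mu$ and $r\le n^{1/8}$, and keep the notation $F$ and $L$ of §3. As $n\to\infty$, we have uniformly

$$L=o(\sqrt n),\qquad rL^3=o(n). \tag{13}$$

Consider the rational function

$$G(z)=\sum_{k\ge1}k^nF(1/k)z^k=\frac{W(z)}{KN_\mu(1-z)^{n+1}},\qquad W(z)=\sum_ja_jz^{n-j}.$$

Its expansion at infinity is

$$G(z)=(-1)^{n+1}\sum_{k\ge1}k^nF(-1/k)z^{-k}. \tag{14}$$

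Put $M=\lceil0.4\sqrt n\rceil$. Define $z_m=-e^{-x_m}$ for $1\le m\le n$, where

$$x_m=-x_{n+1-m}=\frac nm\quad(m<M),\qquad x_m=\pi\cot\frac{\pi m}{n+1}\quad(M\le m\le n+1-M).$$

Since $x_M<(n+1)/M<n/(M-1)$, we have $0>z_1>\dots>z_n$. We show that $G$ alternates in sign along most of these points.

**Step 1: the middle range.** *For large $n$ and $M\le m\le n+1-M$, the sign of $G(z_m)$ is $(-1)^m$.*

Put $x=x_m$ and $w=x+\mathrm i\pi$. Then $|x|\le3\sqrt n$ and $w^{n+1}=(-1)^m|w|^{n+1}$. For $d\ge1$, the Lipschitz summation formula says that the rational function $\sum_kk^dz^k$ takes the value

$$d!\sum_{j\text{ odd}}(x+\mathrm i\pi j)^{-d-1}$$

at $z=-e^{-x}$. For $n\ge12$ we have $|x+\mathrm i\pi j|^2/|w|^2\ge1+(j^2-1)/n$. Bernoulli's inequality gives

$$\sum_{j=3,5,\dots}\Big|\frac{w}{x+\mathrm i\pi j}\Big|^{d+1}\le\frac{2n}{d+1}\sum_{j=3,5,\dots}\frac1{j^2-1}=\frac n{2(d+1)}.$$

This is less than $1/2$ for $d=n$, and at most $i/2$ for $d=n-i$ with $1\le i<n$. Using $(n-i)!/n!\le(e/n)^i$ and Lemma 2(1), we obtain

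$$\Big|\frac{|w|^{n+1}}{2\,n!}G(z_m)-(-1)^m\Big|\le\frac12+\sum_{i\ge1}|F_i|\Big(\frac{2e|w|}n\Big)^i\le\frac12+e^{O(L/\sqrt n)}-1 .$$

By (13), the right side is less than $1$ for large $n$.

**Step 2: the two ends.** *Fix a constant $D'$, and let $n$ be large and $m<M$. If $F(1/m)\ge e^{-D'rL}$, then $G(z_m)$ has sign $(-1)^m$. If $F(-1/m)\ge e^{-D'rL}$, then $G(z_{n+1-m})$ has sign $(-1)^{n+1-m}$.*

In the series for $G(z_m)$, the absolute ratio of term $k$ to term $m$ is

$$\Big|\frac{F(1/k)}{F(1/m)}\Big|e^{-\Phi},\qquad \Phi=n\Big(\frac km-1-\log\frac km\Big)\ge\frac{n(k-m)^2}{2m\max(k,m)}.$$

For $k\ne m$ and large $n$, this gives $\Phi\ge n|k-m|/(2m(m+1))\ge3|k-m|$.

If $k,m\ge10L$, the quotient of the values of $F$ is at most $3$, by Lemma 2(1). If $\min(k,m)<10L$, then $\Phi\ge n/(2(10L+1)^2)$. In that case the quotient is at most $e^{O(rL)}$ by Lemma 2(2), which is at most $e^{\Phi/6}$ by (13).

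In both cases the ratio of terms is at most $3e^{-2.5|k-m|}$. The sum of these bounds over $k\ne m$ is less than $0.54$, so term $m$ determines the sign. The second assertion follows in the same way from (14).

**Step 3: counting zeros.** Let $k_\pm$ be the least positive integer with $p_{\lambda\mu}(\pm k_\pm)\ne0$. By Lemma 2(1), $k_\pm\le\lceil10L\rceil$. The polynomial $W$ vanishes to order $k_+$ at $0$. By (14), it has degree $n+1-k_-$.

By (6) and Lemma 2(3), the second hypothesis of Step 2 holds for all $k_-\le m<M$. By Lemma 2(1), the first holds for $10L\le m<M$. So the signs of $W(z_m)$ alternate for $\lceil10L\rceil\le m\le n+1-k_-$. Counting also the zero at the origin, fewer than $10L$ zeros of $W$ are nonreal. This proves the last assertion of Theorem C.

Now suppose that $\mu=(r^s,b)$ or that $(*)$ holds. By (2), $F(1/m)\ge e^{-L}c_{\lambda'\mu'}(1/m)$. So Proposition 7 gives the first hypothesis of Step 2 for $k_+\le m<10L$ as well, with an absolute constant $D'$. The signs now alternate for all $k_+\le m\le n+1-k_-$.

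This produces $n+1-k_--k_+$ negative zeros, which is the total number of nonzero zeros of $W$. Hence all zeros of $W$ are real and nonpositive. Since $W(1)=n!KN_\mu>0$, every $a_j$ is nonnegative.

Finally, comparing generating functions gives

$$\sum_j j!\,b_{n-j}\,z^j=(1+z)^nW\Big(\frac z{1+z}\Big).$$

This polynomial has nonnegative coefficients and only real zeros. By Laguerre's classical theorem, dividing the coefficient of $z^j$ by $j!$ preserves real-rootedness. Integrality was noted in §2. ∎

## 7. Hooks: proof of Theorem D

Let $\mu=(r,1^m)$. Number the first row $1,\dots,r$ from right to left, and number the rest of the first column $r+1,\dots,n$. For a hook, the Knop–Sahi formula [KS] reads

$$\tilde J_\mu^{(k)}=k^m\sum_Tu_r(T)\,x_{T_1}\cdots x_{T_n},\qquad u_r(T)=k\prod_{j=2}^r\big(k+(j-1)\mathbf 1_{T_j=T_{j-1}}\big).$$

The sum is over words $T$ in which $T_r,\dots,T_n$ are distinct. Put

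$$v_r(T)=\prod_{j=1}^r\big(k+\#\{i<j:T_i=T_j\}\big)=\sum_{w\in S_r,\ Tw=T}k^{\operatorname{cyc}(w)}.$$

The weights $u_r$ and $v_r$ have the same sum over all words $T_1\cdots T_r$ with given content and last letter. Indeed, by induction we may replace $u_{r-1}$ by $v_{r-1}$. Since $v_{r-1}$ is symmetric, we may then replace $(r-1)\mathbf 1_{T_r=T_{r-1}}$ by $\#\{i<r:T_i=T_r\}$.

Let $S'$ be the symmetric group of $\{r,\dots,n\}$. For $w\in S_r$ and $c\in S'$, a word fixed by $wc$ is fixed by both $w$ and $c$, because the row and column share only one position. The sum of $\operatorname{sgn}(c)$ over the stabilizer of $T$ in $S'$ is $1$ if $T_r,\dots,T_n$ are distinct, and $0$ otherwise. The Frobenius formula therefore gives an expression of the type studied by Hanlon [H]:

$$p_{\lambda\mu}(k)=k^m\,\chi^\lambda\Big(\sum_{w\in S_r}k^{\operatorname{cyc}(w)}w\cdot\sum_{c\in S'}\operatorname{sgn}(c)\,c\Big).$$

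The first sum acts on the $\tau$-isotypic subspace for $S_r$ by the scalar $\prod_{(i,j)\in\tau}(k+j-i)$. This is a positive multiple of $p_{\tau,(r)}(k)$. The second sum is a positive multiple of an orthogonal projection. A product of two orthogonal projections has nonnegative trace. So $p_{\lambda\mu}$ is a nonnegative combination of the polynomials $k^mp_{\tau,(r)}(k)$.

By the one-row theorem of [AHW], each $p_{\tau,(r)}$ is a nonnegative combination of the $\binom{k+j}r$ with $0\le j<r$. Multiplication by $k$ preserves this kind of positivity, because

$$k\binom{k+j}d=(d-j)\binom{k+j+1}{d+1}+(j+1)\binom{k+j}{d+1}.$$

Hence all $a_j\ge0$. Vandermonde's identity then gives $b_j\ge0$, and integrality was noted in §2. ∎
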